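\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,textwidth=170mm,textheight=240mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\bG}{\mathbf G}
\newcommand{\ub}{\underline b}
\newcommand{\ob}{\overline b}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\half}{\tfrac12}
\newcommand{\Step}[2]{\smallskip\noindent\textbf{#1:} \textsl{#2}\par\smallskip\noindent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sep}{sep}

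\begin{document}

\title{Traveling waves with prescribed momentum for the Gross--Pitaevskii equation in $\R^3$:\\ the upper branch and its instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $p>0$, we consider finite energy solutions $(c,\psi)$ of
\[
ic\,\p_1\psi+\Delta\psi+(1-|\psi|^2)\psi=0\quad\text{in }\R^3,\qquad P(\psi)=p,
\]
where $P$ is the momentum. Jones and Roberts found two branches of solutions numerically, and the upper one is conjectured to be unstable. We prove that every large $p$ is the momentum of a wave on the upper branch, and that this wave is orbitally unstable. All least action waves with speed close to the speed of sound are unstable too. For least action waves of any speed outside a countable set, we prove that $dP/dc>0$ implies instability, without any nondegeneracy assumption.

We also continue the lower branch, without gaps in the momentum, below the range of the energy minimizers. For intermediate momenta a second wave is obtained provided that there are no sonic waves.
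\end{abstract}

\noindent\textbf{MSC2020:} 35A15, 35B35, 35C07, 35J20, 35Q55.

\noindent\textbf{Key words:} Gross--Pitaevskii equation, traveling waves, prescribed momentum, Lagrangian approach, orbital instability.

\tableofcontents

\section{Introduction}

\subsection{Background and state of the art}

This paper deals with traveling waves $\Psi(t,x)=\psi(x_1+ct,x_\perp)$ of the Gross--Pitaevskii equation
\begin{equation}\label{GP}
i\p_t\Psi+\Delta\Psi+(1-|\Psi|^2)\Psi=0,\qquad x=(x_1,x_\perp)\in\R\times\R^2 .
\end{equation}
The momentum $p>0$ is prescribed and the speed is unknown, so the problem is
\begin{equation}\label{TW}
\begin{dcases}
ic\,\p_1\psi+\Delta\psi+(1-|\psi|^2)\psi=0&\text{in }\R^3,\\
P(\psi)=p .
\end{dcases}
\end{equation}
We write $\psi=1+u+iv$ and $\eta=1-|\psi|^2$. The energy space and its distance are
\[
X=\{\psi\mid u,v\in\dot H^1(\R^3),\ \eta\in L^2(\R^3)\},\qquad
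d(\psi,\tilde\psi)=\|\nabla\psi-\nabla\tilde\psi\|_2+\|\eta-\tilde\eta\|_2 ,
\]
where $\dot H^1(\R^3)\subset L^6(\R^3)$. The energy and the components of the momentum are
\[
E(\psi)=\int\half|\nabla\psi|^2+\tfrac14\eta^2,\qquad
P_l(\psi)=-\int(u+\half v^2)\,\p_lv,\qquad P=P_1 .
\]
Thus $P$ is the continuous extension to $X$ of $\half\int\langle i\p_1\psi,\psi-1\rangle$ from $1+C_c^\infty$, where $\langle\cdot,\cdot\rangle$ is the real scalar product of $\C$.

By a \emph{wave} we mean a nonconstant solution $\psi\in X$ of the differential equation in \eqref{TW} with $c>0$. Gravejat \cite{Gr1} proved that $c\le\sqrt2$. The wave is \emph{sonic} if $c=\sqrt2$ and \emph{subsonic} otherwise. A translation invariant subset of $X$ is \emph{orbitally stable} if solutions of \eqref{GP} that start close enough to it stay for all time in any prescribed $d$-neighborhood of it. A wave is \emph{orbitally unstable} if the set of its translates is not orbitally stable.

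The computations of Jones and Roberts \cite{JR} and Jones, Putterman and Roberts \cite{JPR} suggest the following picture in the $(P,E)$ plane; see also \cite{BeRo} and the survey \cite{BGS2}.
\begin{itemize}
\item Two branches start from a cusp above the line $E=\sqrt2P$. Each momentum larger than that of the cusp occurs once on each branch.
\item The \emph{lower branch} has $dP/dc<0$. It crosses the line, ends with large vortex rings, and should be stable.
\item The \emph{upper branch} has $dP/dc>0$. It stays above the line, ends with weak rarefaction pulses as $c\to\sqrt2$, and should be unstable.
\end{itemize}

The part below the line is obtained by minimization. Let $E_{\min}(p)=\inf\{E\mid P=p\}$. After the construction of vortex rings in \cite{BOS}, B\'ethuel, Gravejat and Saut \cite{BGS} found $p_0>0$ such that
\[
E_{\min}(p)=\sqrt2p\quad\text{for }p\le p_0,\qquad E_{\min}(p)<\sqrt2p\quad\text{for }p>p_0 ,
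\]
and the infimum is attained exactly when $p\ge p_0$. Chiron and Mari\c s \cite{CM2} proved that the set of minimizers is orbitally stable for $p>p_0$.

What is known above the line comes from prescribing the speed. Mari\c s \cite{Ma} found, for each $c\in(0,\sqrt2)$, a wave of least action $E-cP$; we call such waves \emph{ground states}. Another existence proof is due to Bellazzini and Ruiz \cite{BR}, and the planar problem was recently solved by Gui, Lai, Qin and Wei \cite{GLQW}. Chiron and Mari\c s \cite{CM1} showed that, as $c\to\sqrt2$, ground states lie above the line, have diverging momentum, and converge after rescaling to ground states of the KP-I equation. In this sense the upper branch exists. Two questions remain.
\begin{enumerate}[label=(Q\arabic*)]
\item \emph{Which momenta occur above the line?} Ground states are not known to be unique or to depend continuously on $c$. Their momentum may jump, and \cite{Ma,CM1} do not give a wave on the upper branch for a given $p$.
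\item \emph{Is the upper branch unstable?} This is listed as open in the introduction of \cite{CM2}. Lin, Wang and Zeng \cite{LWZ} proved the criterion based on the sign of $dP/dc$ under a nondegeneracy condition. As far as we know, that condition has not been verified on the upper branch.
\end{enumerate}

\subsection{Main results}

The role of the momentum at the cusp is played by
\[
p_*=\inf\{P(\psi)\mid \psi\text{ is a ground state of some speed }c\in(0,\sqrt2)\}.
\]

\begin{Theorem}[Lower branch]\label{T1}
We have $0<p_*<p_0$. For every $p>p_*$ there is a ground state $\underline\psi_p$ of momentum $p$ which is a local minimizer of $E$ on $\{P=p\}$. It belongs to an orbitally stable set of ground states with the same energy and momentum.
\end{Theorem}

\begin{Theorem}[Upper branch]\label{T2}
\begin{enumerate}[label={\rm(\roman*)}]
\item There are $p_1,C>0$ such that for every $p\ge p_1$ problem \eqref{TW} has a solution $(c,\overline\psi_p)$ without zeros, with
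\[
\frac1{Cp}\le E(\overline\psi_p)-\sqrt2p\le\frac Cp,\qquad \frac1{Cp^2}\le\sqrt2-c\le\frac C{p^2}.
\]
The wave $\overline\psi_p$ is orbitally unstable.
\item Let $p>p_*$, and assume that there is no sonic wave of momentum at most $p$. Then \eqref{TW} has a subsonic solution with energy larger than $\max\{\sqrt2p,E(\underline\psi_p)\}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Instability of ground states]\label{T3}
\begin{enumerate}[label={\rm(\roman*)}]
\item There is $c_*<\sqrt2$ such that every ground state with speed in $(c_*,\sqrt2)$ is orbitally unstable.
\item There is a countable set $\Sigma\subset(0,\sqrt2)$ with the following property. Every ground state $\psi$ of speed $c\notin\Sigma$ lies on a real analytic curve $s\mapsto\psi_s$ of waves of speed $s$, defined near $s=c$. If $\frac d{ds}P(\psi_s)>0$ at $s=c$, then $\psi$ is orbitally unstable.
\end{enumerate}
\end{Theorem}

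\begin{Remark}
Theorem \ref{T2} (ii) is the only statement that rests on an unproved hypothesis. Sonic waves are expected not to exist in $\R^3$, but we can exclude only those with small action (Proposition \ref{small}). Hence for $p_*<p<p_1$ the second wave is conditional. We do not prove that there are exactly two waves, nor that $\overline\psi_p$ is a ground state.
\end{Remark}

\subsection{Variational setting and strategy}

Our starting point is the method of Cingolani, Gallo, Ikoma and Tanaka \cite{CGIT} for $L^2$-critical normalized solutions, which builds on \cite{HT,Je}; see also \cite{CGT}. They treat the multiplier as a variable and study the mountain pass level of the Lagrangian as a function of it. This function is enclosed between two minimax values $\ub$ and $\ob$. Palais--Smale sequences that carry the Pohozaev identity are then compact away from one level, provided a zero mass problem has no solution.

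For \eqref{TW} the Lagrangian and the level function are
\[
I(c,\psi)=E(\psi)-c\,(P(\psi)-p),\qquad b(c)=a(c)+cp,
\]
where $a(c)$ is the action of the ground states. We have $b(c)\to\sqrt2p$ as $c\to\sqrt2$. For $p>p_*$ the graph of $b$ has a hump at some speed $c_1$, which produces two values with
\[
\ub=\inf_{c<c_1}b(c)<b(c_1)\le\ob .
\]
The exceptional level is $\sqrt2p$, and the zero mass problem is the sonic equation. That minima of $b$ give ground states with the prescribed constraint also appears in \cite{DDGS}.

The new difficulty is that no symmetry prevents a Palais--Smale sequence from splitting into several waves, and we do not know the energies at which this can happen. We do not try to compare levels. Instead we use sequences which approach two different components of $\{J<\ob\}$, where $J$ is a reduced Lagrangian, in the spirit of Hofer \cite{Ho}. We show that any two subsonic waves of the same speed attract each other when placed side by side. If the sequence split, we could move its pieces into this position and join the two components. The use of attraction at infinity in minimax problems goes back to Taubes \cite{Ta} and Bahri and Li \cite{BL}.

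The limit again touches two components of the sublevel set. This property replaces nondegeneracy in the instability argument of Shatah and Strauss \cite{SS}, which we use in the form of Gon\c calves Ribeiro \cite{GR}. The unstable direction is modeled on the momentum preserving scaling of the KP-I equation; compare \cite{dBS}.

\medskip
\textbf{Outline of the paper.} Section \ref{S2} contains the functional setting and the results that we quote. Section \ref{S3} treats waves with small action. The values $\ub$ and $\ob$ are defined in Section \ref{S4}, and compactness is proved in Section \ref{S5}. Existence is proved in Section \ref{S6} and instability in Section \ref{S7}. Appendix \ref{SA} contains the proof of a technical lemma.

\section{Preliminaries}\label{S2}

We set
\[
K_1=\half\int|\p_1\psi|^2,\quad K_\perp=\half\int|\nabla_\perp\psi|^2,\quad W=\tfrac14\int\eta^2,\quad \bG=(K_1,K_\perp,W,P),
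\]
\[
R_c=K_1+W-cP,\qquad S_c=E-cP=K_\perp+R_c .
\]
For $\lambda,\tau>0$ let $\psi_{\lambda,\tau}(x)=\psi(x_1/\lambda,x_\perp/\sqrt\tau)$. Then
\begin{equation}\label{dil}
\bG(\psi_{\lambda,\tau})=(\tau K_1/\lambda,\ \lambda K_\perp,\ \lambda\tau W,\ \tau P),\qquad P_l(\psi_{\lambda,\tau})=\lambda\sqrt\tau P_l\quad(l=2,3).
\end{equation}
The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

\subsection{Coordinates on the energy space}

We use coordinates of the kind introduced by G\'erard \cite{Ge2} and used in \cite{LWZ}. Let $L=(1-\Delta)^{-1}$ and $H=H^1(\R^3)\times\dot H^1(\R^3)$. For $\psi\in X$ put
\[
z=u+\half L(v^2),\qquad w=(z,v),\qquad m=u+\half v^2,\qquad Z(w)=(\nabla u,\nabla v,m,\eta).
\]
A bounded sequence $(r_n)\subset H$ \emph{vanishes} if $r_n(\cdot+y_n)\rightharpoonup0$ for every $(y_n)\subset\R^3$. For $y=(y^1,\dots,y^k)\in(\R^3)^k$ let $\sep y=\min_{i\ne j}|y^i-y^j|$.

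\begin{Lemma}\label{chart}
\begin{enumerate}[label={\rm(\roman*)}]
\item The map $\psi\mapsto w$ is a bijection from $X$ onto $H$. It and its inverse are Lipschitz on bounded sets.
\item $Z:H\to L^2$ is a continuous polynomial with linear part $Z^0w=(\nabla z,\nabla v,z,-2z)$. Each multilinear term of $Z-Z^0$ tends to $0$ in $L^2$ if one argument runs through a vanishing sequence and the others stay bounded.
\item $\|Z(\sum_iw^i(\cdot-y^i))-\sum_iZ(w^i)(\cdot-y^i)\|_2\to0$ as $\sep y\to\infty$, uniformly for $w^i$ in compact sets.
\item If $w$ is fixed and $r_n\rightharpoonup0$, then $Z'(w)r_n-Z^0r_n\to0$ and $Z''(w)[r_n,r_n]\rightharpoonup0$ in $L^2$.
\end{enumerate}
\end{Lemma}

The proof is in Appendix \ref{SA}. We identify $X$ with $H$, take derivatives in $H$, and write $d_H$ for the distance of $H$. Each component of $\bG$ is the integral of a quadratic form in $Z$, so it is a continuous polynomial on $H$. The quadratic part of $S_c$ is
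\begin{equation}\label{quad}
S_c^0(w)=\int\half|\nabla z|^2+\half|\nabla v|^2+z^2+cz\,\p_1v ,
\end{equation}
which is coercive on $H$ for $0<c<\sqrt2$.

For $h=h_1+ih_2\in H^1(\R^3,\C)$, the symbol $\psi+h$ always means the sum of functions. Its coordinates $(z+h_1+L(vh_2+\half h_2^2),\,v+h_2)$ form a continuous polynomial in $(w,h)$. We identify $h$ with the tangent vector $(h_1+L(vh_2),h_2)$. In this way $C_c^\infty(\R^3,\C)$ is dense in $H$, and
\[
P_l'(\psi)h=\int\langle i\p_l\psi,h\rangle .
\]
Hence the waves of speed $c$ are the nonzero critical points of $S_c$ on $H$. For a wave $\psi$ of speed $c$ we write $Q_\psi(h)=S_c''(\psi)[h,h]$.

\subsection{Known results}

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} \cite{Fa,Gr1,BGS} Every wave has speed $c\le\sqrt2$, is smooth and tends to $1$ at infinity. Its $C^2$ norm is bounded by a universal constant.
\item\label{K2} \cite{Gr2} A subsonic wave satisfies $|\psi-1|=O(|x|^{-2})$ and $|\eta|+|\nabla\psi|=O(|x|^{-3})$.
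\item\label{K3} \cite{Ma} For $0<c<\sqrt2$ the number
\[
a(c)=\inf\{K_\perp(\phi)\mid\phi\in X\setminus\{1\},\ R_c(\phi)=0\}
\]
is positive and is attained by a wave of speed $c$. These waves are the ground states.
\item\label{K4} \cite{CM1} For $c$ close to $\sqrt2$ and $\eps=\sqrt{2-c^2}$, we have $\kappa\eps\le a(c)\le C\eps$, and every ground state of speed $c$ has energy at most $C/\eps$.
\item\label{K5} \cite{Ge1,CM2} For every initial value in $X$, equation \eqref{GP} has a unique solution in $C(\R,X)$. It conserves $E$ and $P$.
\end{enumerate}
We put $a(c)=0$ for $c\ge\sqrt2$. By \ref{K2} and interior estimates for the equation of $\p_l\psi$, a subsonic wave also has $|D^2\psi|=O(|x|^{-3})$. Therefore $\psi-1$ and $x_k\p_l\psi$ belong to $H^1$.

\subsection{Identities for waves}

For a wave we set
\[
j=\langle i\psi,\nabla\psi\rangle,\qquad g=2m\nabla v,\qquad f=|\nabla\psi|^2+\eta^2 .
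\]
Then $f,g\in L^1\cap L^2$, $\int g_l=-2P_l$, and $j-g=\nabla(v-uv-v^3/3)$. We use the Fourier transform $\hat f(\xi)=\int e^{-ix\cdot\xi}f$, and write $\omega=\xi/|\xi|$ and $\Pi=\mathrm{Id}-\omega\otimes\omega$. An integrable vector field which is divergence free or curl free has zero integral, because its Fourier transform is continuous at $0$.

The identities in the next lemma are known; see \cite{Gr1,Gr2,Gr3}.

\begin{Lemma}\label{ident}
A wave $\psi$ of speed $c$ satisfies
\begin{gather}
K_1=K_\perp+W,\qquad R_c=0,\qquad P_2=P_3=0,\label{poh}\\
\dv j=\tfrac c2\p_1\eta,\qquad-\Delta\eta+2\eta=2f+2cj_1,\label{eta}\\
\hat j=\tfrac c2\omega_1\omega\,\hat\eta+\Pi\hat g,\qquad
(|\xi|^2+2-c^2\omega_1^2)\,\hat\eta=2\hat f+2c\,(\Pi\hat g)_1 .\label{four}
\end{gather}
If $\psi$ is subsonic, there is $h\in H^1$ with $Q_\psi(h)<0$ and $P_2'(\psi)h=P_3'(\psi)h=0$.
\end{Lemma}

\begin{proof}
The scalar products of the equation with $i\psi$ and $\psi$ give \eqref{eta}. Since $j-g$ is a gradient, \eqref{four} follows. The scalar product with $\p_l\psi$ gives $\sum_k\p_kT_{kl}=0$, where
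\[
T_{kl}=\langle\p_k\psi,\p_l\psi\rangle-\delta_{kl}\big(\half|\nabla\psi|^2+\tfrac14\eta^2+\tfrac c2g_1\big)+\tfrac c2\delta_{k1}g_l .
\]
Here we used $2\langle i\p_1\psi,\p_l\psi\rangle=\p_1g_l-\p_lg_1$. Thus $\int T_{kl}=0$. The diagonal entries give $2K_1=E$ and $K_\perp=S_c$, and $\int(T_{1l}-T_{l1})=0$ gives $P_l=0$ for $l=2,3$.

If $\psi$ is subsonic, $(\lambda,\tau)\mapsto\psi_{\lambda,\tau}-1$ is a $C^1$ map into $H^1$, along which $P_2=P_3=0$. By \eqref{dil} and \eqref{poh}, the Hessian of $S_c(\psi_{\lambda,\tau})$ at $(1,1)$ has determinant $-K_\perp^2<0$. As $S_c'(\psi)=0$, one of the tangent vectors is the required $h$.
\end{proof}

In particular $cP=K_1+W>0$ and $E=2K_1\le2cP$ for every wave.

\section{Waves with small action}\label{S3}

The next proposition contains our Liouville theorem for the sonic equation. It also provides the following property, which will lead to instability:
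\begin{equation}\label{U}
\text{there is }h\in H\text{ with }Q_\psi(h)<0\text{ and }P_l'(\psi)h=0\text{ for }l=1,2,3. \tag{U}
\end{equation}

\begin{Proposition}\label{small}
There is $\delta_0>0$ such that the following holds. Let $\psi$ be a wave of speed $c\le\sqrt2$, let $K=K_\perp(\psi)$ and $\eps^2=2-c^2$, and assume $K^2E(\psi)\le\delta_0$. Then $\psi$ is subsonic, has no zeros and satisfies \eqref{U}. Moreover
\begin{equation}\label{smallest}
\eps^2\le CK,\qquad K\le\eps^2P\le2K,\qquad \tfrac14K\le E-\sqrt2P\le K .
\end{equation}
\end{Proposition}

\begin{proof}
All constants in this proof are universal. Note that $K^3\le\delta_0$, so $K$ is small.

\Step{Step 1}{$|\eta|\le\half$.}
We apply the planar inequality $\|\eta\|_6^6\le C\|\eta\|_2^2\|\nabla_\perp\eta\|_2^4$ for each $x_1$, and then H\"older's inequality:
\[
\int_\R\Big(\int_{\R^2}\eta^6\,dx_\perp\Big)^{1/3}dx_1\le C(EK^2)^{1/3}.
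\]
If $|\eta|>\half$ at some point, the left side is bounded below by \ref{K1}. This is impossible for small $\delta_0$.

Write $\psi=\rho e^{i\theta}$ with $\theta\to0$ at infinity. Then $j=\rho^2\nabla\theta$. The field $g+\eta\nabla\theta$ is integrable and curl free, so $P_l=\half\int\eta\,\p_l\theta$. By \eqref{eta}, $j-\frac c2\eta e_1$ is orthogonal to $\nabla\theta$ in $L^2$. Together with \eqref{poh} this gives
\begin{equation}\label{three}
\int\rho^2|\nabla\theta|^2=cP=\frac c2\int\eta\,\p_1\theta=2W+K,\qquad\int|\nabla\rho|^2=3K .
\end{equation}

\Step{Step 2}{With $q=j_1-\frac c2\eta$ we have
\begin{equation}\label{errs}
\|\eta\|_\infty^2+\|\eta\|_4^2+\|\nabla_\perp\eta\|_2+\|q\|_2+\eps^2\le CK .
\end{equation}}
The equations for $\theta$ and $\rho$ are
\[
\rho^2\Delta\theta=\nabla\eta\cdot\nabla\theta+\tfrac c2\p_1\eta,\qquad
\Delta\rho=\rho\,(|\nabla\theta|^2+c\,\p_1\theta-\eta).
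\]
By \eqref{three}, the first gives $\|D^2\theta\|_2^2\le CK$. Differentiating the second, we get $\|\nabla\rho\|_{H^2}^2\le CK$. Hence $\|\eta\|_\infty$, $\|\nabla\rho\|_4$ and $\|\Delta\rho\|_4$ are $O(\sqrt K)$.

Let $\sigma(\xi)=|\xi|+|\omega_\perp|$. Then $\|\sigma\widehat{\nabla\theta}\|_2\le C(\|D^2\theta\|_2+\|\nabla_\perp\theta\|_2)\le C\sqrt K$. The set $\{\sigma\le t\}$ has measure at most $C\min\{t^5,t^3\}$, so $1/\sigma\in L^4$. By the Hausdorff--Young and H\"older inequalities, $\|\nabla\theta\|_4\le C\sqrt K$. The equation for $\rho$ now gives $\|\eta\|_4\le C\sqrt K$.

It follows that $\|f\|_2+\|\eta\nabla\theta\|_2\le CK$. In \eqref{four} we have $\Pi\hat g=-\Pi\widehat{\eta\nabla\theta}$. The symbol $|\xi|^2+2-c^2\omega_1^2$ dominates each of $|\xi|^2$, $\eps^2$, $\eps|\xi|$ and $|\xi_\perp|$. Thus
\[
\|\Delta\eta\|_2+\eps^2\|\eta\|_2+\eps\|\nabla\eta\|_2+\|\nabla_\perp\eta\|_2\le CK .
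\]
Since $\|\nabla\eta\|_2^2\ge6K$, we get $\eps^2\le CK$, and so $c\ge1$. The bound for $q$ follows from \eqref{eta}, written as
\begin{equation}\label{etaq}
-\Delta\eta+\eps^2\eta=2f+2cq .
\end{equation}

\Step{Step 3}{Proof of \eqref{smallest}.}
Put $N=\int\eta^2$ and $M=\int\eta^3$. We insert $\p_1\theta=(q+\frac c2\eta)/(1-\eta)$ in \eqref{three} and use \eqref{errs}. The identity $\int q\,\p_1\theta=-\int\rho^2|\nabla_\perp\theta|^2$ becomes
\[
\frac c2\int q\eta=-2K+O(K^2).
\]
The identity $\frac c2\int\eta\,\p_1\theta=\half N+K$ then becomes
\[
c^2M=12K+\eps^2N+O(K^2).
\]
Next, $\|\nabla\eta\|_2^2=12K+O(K^{3/2})$ and $\int\eta f=(1+\frac{c^2}4)M+O(K^{3/2})$. Multiplying \eqref{etaq} by $\eta$, we obtain
\[
20K+\eps^2N=\Big(\frac2{c^2}+\frac12\Big)c^2M+O(K^{3/2})=\Big(\frac32+O(K)\Big)(12K+\eps^2N)+O(K^{3/2}).
\]
Therefore $\eps^2N=4K+O(K^{3/2})$. Since $K>0$, this forces $\eps>0$. Using $N=2(cP-K)$ and $E=K+cP$, we find
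\[
\eps^2P=\sqrt2K+O(K^{3/2}),\qquad E-\sqrt2P=K-\frac{\eps^2P}{\sqrt2+c}=\frac K2+O(K^{3/2}).
\]

\Step{Step 4}{Proof of \eqref{U}.}
For small $t$ let $\psi^t=\sqrt{1-\eta^t}\,e^{i\theta^t}$, where
\[
\eta^t(x)=e^{5t/2}\eta(e^tx_1,e^{2t}x_\perp),\qquad\theta^t(x)=e^{3t/2}\theta(e^tx_1,e^{2t}x_\perp).
\]
By \ref{K2} this is a $C^1$ curve in $1+H^1$. Along it $P$ is constant and $P_2=P_3=0$. Its energy is
\[
\mathcal E(t)=\int\frac{e^{2t}|\p_1\eta|^2+e^{4t}|\nabla_\perp\eta|^2}{8(1-e^{5t/2}\eta)}
+\frac12(1-e^{5t/2}\eta)\big(|\p_1\theta|^2+e^{2t}|\nabla_\perp\theta|^2\big)+\frac14\eta^2 .
\]
Let $h$ be the tangent vector at $t=0$. Then $\mathcal E'(0)=0$ and $\mathcal E''(0)=Q_\psi(h)$. The operator $\p_t^2-\frac52\p_t$ annihilates $1$ and $e^{5t/2}$, and maps $e^{2t}$ to $-e^{2t}$. By \eqref{errs},
\[
Q_\psi(h)=-\int\Big(\frac18|\p_1\eta|^2+\frac12|\nabla_\perp\theta|^2\Big)+O(K^{3/2})=-\frac52K+O(K^{3/2})<0 .\qedhere
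\]
\end{proof}

\section{The function $b(c)$ and the minimax values $\ub$, $\ob$}\label{S4}

We fix $p>0$, and add a subscript $p$ to the notation only when $p$ varies.

\subsection{The reduced Lagrangian}

As in \cite{CGIT}, we add the dilation parameters to the variables of $I$:
\[
I(c,\phi_{\lambda,\tau})=\lambda K_\perp+\tau\,(K_1/\lambda+\lambda W-cP)+cp .
\]
For $\phi\in\cO=\{P>0\}$ this function of $(\lambda,\tau,c)$ has exactly one critical point. There $\tau=p/P$ and $\lambda^2=\tau K_1/(K_\perp+\tau W)$. Let $\pi\phi$ be the corresponding dilate, and let
\[
J(\phi)=E(\pi\phi)=2\sqrt{\tau K_1(K_\perp+\tau W)}=:\Phi(\bG(\phi)),\qquad\tau=p/P .
\]
The functional $J$ is invariant under dilations and translations, and $\pi$ is a continuous retraction of $\cO$ onto
\[
\cN=\{\phi\mid P=p,\ K_1=K_\perp+W\}.
\]
For $\phi\in\cO$ let $c[\phi]=(K_1+W)/P$, so that $R_{c[\phi]}(\phi)=0$. A direct computation gives
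\begin{equation}\label{grad}
\nabla\Phi(\bG(\phi))=(1,1,1,-c[\phi]),\qquad J'(\phi)=S_{c[\phi]}'(\phi)\qquad\text{for }\phi\in\cN .
\end{equation}
Let $\widetilde E(\phi)=E(\phi_{1,p/P})$. For every $c$ we have the following relation between functions of $\bG$:
\begin{equation}\label{upper}
J\le\widetilde E=S_c+cp+\Big(\frac pP-1\Big)R_c .
\end{equation}
By the definition of $a$,
\begin{equation}\label{wall}
E(\phi)=K_\perp(\phi)+c[\phi]\,p\ge b(c[\phi])\qquad\text{if }P(\phi)=p .
\end{equation}
For each $c\in(0,\sqrt2)$, equality holds for a transversal dilate of a ground state of speed $c$.

On $\cN$ the quantity $E=2K_1$ is bounded away from $0$, because $P$ is continuous at $1$. Each set $\cN\cap\{E\le M\}$ is bounded in $H$. Hence $J$, $J'$ and $J''$ are bounded within a fixed $d_H$-distance of this set. We use this fact without further mention.

\subsection{Definition of $\ub$ and $\ob$}

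We call $c_1\in(0,\sqrt2)$ a \emph{barrier} for $p$ if
\[
b(c_1)>\max\Big\{\sqrt2p,\ \inf_{0<c<c_1}b(c)\Big\}.
\]

\begin{Lemma}\label{barrier}
Every $p>p_*$ has a barrier.
\end{Lemma}

\begin{proof}
Let $\psi$ be a ground state with $P(\psi)<p$, and let $c_0$ be its speed. Put $c(\lambda)=c[\psi_{\lambda,1}]$. By \eqref{dil} and \eqref{poh}, $c(1)=c_0$ and $c'(1)=-K_\perp/P<0$. Moreover $b(c(\lambda))\le\lambda K_\perp+pc(\lambda)$, with equality at $\lambda=1$. The right side has derivative $K_\perp(1-p/P)<0$ there. Thus $\inf_{c<c_0}b<b(c_0)$.

If $b(c_0)>\sqrt2p$, take $c_1=c_0$. Otherwise take $c_1>c_0$ close to $\sqrt2$, so that $b(c_1)>\sqrt2p$ by \ref{K4}.
\end{proof}

Let $c_1$ be a barrier. By \eqref{wall}, the set $\{\phi\in\cO\mid J(\phi)<b(c_1)\}$ is the disjoint union of the open sets
\[
U_-=\{J<b(c_1),\ c[\pi\phi]<c_1\},\qquad U_+=\{J<b(c_1),\ c[\pi\phi]>c_1\}.
\]
If $P(\phi)=p$, then $E$ decreases along the $x_1$-dilation from $\phi$ to $\pi\phi$. So \eqref{wall} also gives
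\begin{equation}\label{side}
P(\phi)=p,\quad E(\phi)<b(c_1),\quad\pm(c[\phi]-c_1)>0\quad\Longrightarrow\quad\phi\in U_\pm .
\end{equation}
Apply this to dilated ground states. Since $b(c)\to\sqrt2p$ as $c\to\sqrt2$, both sets are nonempty, and
\[
\ub:=\inf_{U_-}J=\inf_{0<c<c_1}b(c).
\]
The second value is
\[
\ob=\inf\Big\{\max_{[0,1]}J\circ\gamma\ \Big|\ \gamma\in C([0,1],\cO),\ \gamma(0)\in U_+,\ \gamma(1)\in U_-\Big\}.
\]

\begin{Lemma}
$\max\{\ub,\sqrt2p\}<b(c_1)\le\ob<\infty$.
\end{Lemma}

\begin{proof}
Only the last inequality needs a proof. We show that $\cO$ is path-connected. Let $\phi,\tilde\phi\in\cO$, and let $w_\tau,\tilde w_\tau$ be the coordinates of $\phi_{1,\tau},\tilde\phi_{1,\tau}$. Choose first $\tau\ge1$ and then $\tilde\tau\ge1$ such that
\[
\tau P(\phi)+P(t\tilde w_1)>0,\qquad P(tw_\tau)+\tilde\tau P(\tilde\phi)>0\qquad\text{for }t\in[0,1].
\]
Join $w_\tau$ to $w_\tau+\tilde w_1(\cdot-y)$ by a segment. Dilate the second term to $\tilde w_{\tilde\tau}(\cdot-y)$, and then remove the first term along a segment. By Lemma \ref{chart} (iii) this path lies in $\cO$ if $|y|$ is large. Dilations and a translation connect its ends to $\phi$ and $\tilde\phi$.
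\end{proof}

\subsection{Two types of Palais--Smale--Pohozaev sequences}

\begin{Definition}
Let $(\psi_n)\subset\cN$ and $J(\psi_n)\to e$. We call $(\psi_n)$
\begin{itemize}
\item a \emph{$(PSP)_e$ sequence} if $J'(\psi_n)\to0$;
\item \emph{of minimizing type} if there is $r>0$ such that $J\ge e$ on $\{d_H(\cdot,\psi_n)<r\}$ for all large $n$;
\item \emph{of pass type} if $\{J<e\}$ is the union of two disjoint nonempty open sets $Y_\pm$, and $d_H(\psi_n,Y_\pm)\to0$ for both signs.
\end{itemize}
A wave $\psi$ of momentum $p$ is a \emph{pass} if the constant sequence $\psi$ is of pass type.
\end{Definition}

By \eqref{grad}, a $(PSP)_e$ sequence gives a Palais--Smale sequence $(c[\psi_n],\psi_n)$ of $I$ which satisfies both Pohozaev identities. The sets $Y_\pm$ are unions of components of $\{J<e\}$, so they are invariant under translations.

\begin{Lemma}\label{types}
\begin{enumerate}[label={\rm(\roman*)}]
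\item Sequences of either type are $(PSP)_e$ sequences.
\item Let $Y_+$ be the union of the components of $\{J<\ob\}$ that meet $U_+$. For each $r_0>0$ there is a sequence of one of the two types at level $\ob$ with $d_H(\psi_n,Y_+)\le r_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Suppose $\|J'(\psi_n)\|\ge\kappa$ along a subsequence. Then $J$ decreases at a fixed rate in the direction $-\nabla J(\psi_n)$, on a ball of fixed radius about $\psi_n$. This excludes the minimizing type. For the pass type, take points of $Y_+$ and $Y_-$ at distance $o(1)$ from $\psi_n$. Move both by a small fixed distance in this direction, and join the new points by a segment. This is a path in $\{J<e\}$ from $Y_+$ to $Y_-$, which is impossible.

(ii) Let $Y_-=\{J<\ob\}\setminus Y_+$. By the definition of $\ob$ we have $U_\pm\subset Y_\pm$. Consider
\[
\inf\{d_H(\phi,Y_+)+d_H(\phi,Y_-)\mid\phi\in\cN,\ J(\phi)\le\ob+1\}.
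\]
If this infimum is $0$, a minimizing sequence is of pass type. Indeed $J\to\ob$ along it, because a segment from $Y_+$ to $Y_-$ leaves $\{J<\ob\}$.

Otherwise the infimum exceeds $2r$ for some small $r\in(0,r_0]$. Take paths $\gamma_n$ from $U_+$ to $U_-$ with $\max J\circ\gamma_n\to\ob$. Composing with $\pi$, we may assume that they lie in $\cN$. Each of them contains a point $\psi_n$ with $d_H(\psi_n,Y_+)=r$. Then $d_H(\psi_n,Y_-)>r$, so $J\ge\ob$ on the open ball of radius $r$ about $\psi_n$. This sequence is of minimizing type.
\end{proof}

\section{Compactness}\label{S5}

\subsection{Description of $(PSP)_e$ sequences}

For a $(PSP)_e$ sequence we have $E/(2p)\le c[\psi_n]\le E/p$. After passing to a subsequence, $\bG(\psi_n)$ converges, $c[\psi_n]\to c>0$, and $S_c'(\psi_n)\to0$. Let $w_n=(z_n,v_n)$ be the coordinates of $\psi_n$.

\begin{Proposition}\label{split}
Along a further subsequence one of the following holds.
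\begin{description}
\item[Case A] $c=\sqrt2$, $K_\perp(\psi_n)\to0$ and $e=\sqrt2p$.
\item[Case B] $c=\sqrt2$, and there is a sonic wave with $P\le p$, $E\le e$ and $K_\perp\le\lim K_\perp(\psi_n)$.
\item[Case C] $c<\sqrt2$, and there are $k\ge1$, waves $\psi^1,\dots,\psi^k$ of speed $c$ with coordinates $w^i$, and points $y_n\in(\R^3)^k$ with $\sep y_n\to\infty$, such that
\[
\Big\|w_n-\sum_iw^i(\cdot-y_n^i)\Big\|_H\to0,\qquad\bG(\psi_n)\to\sum_i\bG(\psi^i).
\]
\end{description}
\end{Proposition}

\begin{proof}
\Step{Step 1}{If $(w_n)$ vanishes, Case A holds.}
By Lemma \ref{chart} (ii), we may replace $\bG$ and $S_c$ by their quadratic parts, in the values and in the first derivatives. So $(S_c^0)'(w_n)\to0$, that is,
\begin{equation}\label{lin}
-\Delta z_n+2z_n+c\,\p_1v_n\to0\ \text{ in }H^{-1},\qquad\Delta v_n+c\,\p_1z_n\to0\ \text{ in }\dot H^{-1}.
\end{equation}
In particular $K_\perp(\psi_n)=S_c^0(w_n)+o(1)\to0$. Hence $e=cp$, and $K_1$ and $W$ tend to $e/2$.

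Testing the second equation with $v_n$ gives $\|\nabla v_n\|_2^2\to cp=e$. Since $\|\nabla z_n\|_2^2+\|\nabla v_n\|_2^2\to e$, we get $\nabla z_n\to0$. So the part of $z_n$ with frequencies $|\xi|\ge1$ tends to $0$ in $L^2$, and by the second equation the same is true for $\nabla v_n$. The first equation now gives $2z_n+c\,\p_1v_n\to0$ in $L^2$. As $\|z_n\|_2^2\to e/2$ and $\|\p_1v_n\|_2^2\to e$, we conclude that $c^2=2$.

\Step{Step 2}{Otherwise Case B or Case C holds.}
Weak convergence in $H$ implies weak convergence of $\psi_n$ in $H^1_{\rm loc}$. So every nonzero weak limit of translates of $w_n$ is a wave of speed $c$, and $c\le\sqrt2$ by \ref{K1}. If $c=\sqrt2$, Case B follows from the lower semicontinuity of $K_1,K_\perp,W$ and from $cP=K_1+W$.

Let $c<\sqrt2$. Since $S_c^0$ is coercive, the nonzero critical points of $S_c$ are bounded away from $0$. We extract nonzero weak limits $w_n(\cdot+y_n^i)\rightharpoonup w^i$, with diverging mutual distances, as long as
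\[
r_n=w_n-\sum_iw^i(\cdot-y_n^i)
\]
does not vanish. Because $\sum_i\|w^i\|_H^2\le\limsup\|w_n\|_H^2$, this stops after finitely many steps. Lemma \ref{chart} then gives, in $L^2$,
\[
Z(w_n)=\sum_iZ(w^i)(\cdot-y_n^i)+Z^0r_n+o(1),\qquad Z'(w_n)r_n=Z^0r_n+o(1).
\]
Hence $o(1)=S_c'(w_n)r_n=2S_c^0(r_n)+o(1)$. So $r_n\to0$ in $H$, and Case C holds.
\end{proof}

\subsection{Attraction of two waves}

Let $\psi,\tilde\psi\in(1+H^1)\cap W^{1,\infty}$. Their product satisfies
\begin{equation}\label{prod}
\begin{aligned}
|\p_l(\psi\tilde\psi)|^2&=(1-\tilde\eta)|\p_l\psi|^2+(1-\eta)|\p_l\tilde\psi|^2+2j_l\tilde j_l+\half\p_l\eta\,\p_l\tilde\eta,\\
1-|\psi\tilde\psi|^2&=\eta+\tilde\eta-\eta\tilde\eta,\\
P(\psi\tilde\psi)&=P(\psi)+P(\tilde\psi)+\half\int(\tilde\eta j_1+\eta\tilde j_1).
\end{aligned}
\end{equation}
If $\psi-1$ and $\tilde\psi-1$ have compact support, the last formula follows from $P=-\half\int j_1$. The general case follows by cutting off.

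\begin{Lemma}\label{attract}
Let $\psi$ and $\tilde\psi$ be waves of the same speed $c<\sqrt2$, and let
\[
\cI(y)=S_c\big(\psi\,\tilde\psi(\cdot-y)\big)-S_c(\psi)-S_c(\tilde\psi).
\]
There is $\kappa>0$ such that $\cI(y)\le-\kappa|y|^{-3}$ on an unbounded set of points $y$.
\end{Lemma}

\begin{proof}
We use \eqref{prod}, and eliminate $f+cj_1$ and $\tilde f+c\tilde j_1$ by \eqref{eta}. With the tilded functions translated by $y$, this gives
\[
\cI(y)=\int j\cdot\tilde j-\tfrac14\nabla\eta\cdot\nabla\tilde\eta-\half\eta\tilde\eta+\tfrac14\eta^2\tilde\eta^2 .
\]
Thus $\cI$ is a sum of correlations. By \eqref{four}, $\hat j$ and $(1+|\xi|^2)\hat\eta$ are bounded, so $\hat\cI$ is bounded. We compute its limit at $0$ along each ray.

Let $\ell=2-c^2\omega_1^2$. Since $\hat g(0)=-2Pe_1$, formula \eqref{four} gives, as $\xi\to0$ in the direction $\omega$,
\[
\hat\eta\to\nu:=\frac\alpha\ell-\frac{4P}c,\qquad\text{where}\quad\alpha=2\int f+\frac{4(2-c^2)}cP>0 .
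\]
Up to a factor, $\alpha$ is the dipole coefficient of \cite{JR,Gr3}. The two terms of $\hat j$ in \eqref{four} are orthogonal, so
\[
\hat\cI\to-\frac\ell4\,\nu\tilde\nu+4P\tilde P(1-\omega_1^2)+\text{const}=-\frac{\alpha\tilde\alpha}{4\ell}+\text{const}
=-\frac{c^2\alpha\tilde\alpha}8\,\frac{\xi_1^2}{2|\xi|^2-c^2\xi_1^2}+\text{const}.
\]
Away from the origin, the inverse Fourier transform of this limit is a positive multiple of
\[
\p_1^2\Big(\frac{y_1^2}{2-c^2}+\frac{|y_\perp|^2}2\Big)^{-1/2},
\]
which is negative near $e_2=(0,1,0)$. Let $\zeta\ge0$ be a nonzero test function supported near $e_2$. By dominated convergence,
\[
\int\cI(y)\,\zeta(y/R)\,dy=(2\pi)^{-3}\int\hat\cI(\xi/R)\,\hat\zeta(-\xi)\,d\xi
\]
has a negative limit as $R\to\infty$. Hence $\cI\le-\kappa R^{-3}$ at some point of $R\operatorname{supp}\zeta$, for every large $R$.
\end{proof}

\subsection{Splitting does not occur}

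\begin{Proposition}\label{one}
Let $(\psi_n)$ be of minimizing type or of pass type, and assume that Case C holds. Then $k=1$. Thus, up to translations, $\psi_n$ converges to a subsonic wave with momentum $p$ and energy $e$.
\end{Proposition}

\begin{proof}
Suppose $k\ge2$.

\Step{Step 1}{A direction of descent.}
By Lemma \ref{ident} and density, $Q_{\psi^1}$ and $Q_{\psi^2}$ each have a negative direction in $C_c^\infty$. Taking suitable multiples, not both zero, we find $h^1,h^2\in C_c^\infty$ with
\[
P'(\psi^1)h^1+P'(\psi^2)h^2=0,\qquad Q_{\psi^1}(h^1)+Q_{\psi^2}(h^2)<0 .
\]
Put $h^i=0$ for $i\ge3$, $\bG(t)=\sum_i\bG(\psi^i+th^i)$ and $\varphi(t)=\Phi(\bG(t))$. Then $\varphi(0)=e$ and $\nabla\Phi(\bG(0))=(1,1,1,-c)$. In \eqref{upper}, evaluated at $\bG(t)$, we have $P-p=O(t^2)$ and $R_c=O(t)$. Hence there are $\delta,\kappa>0$ with
\[
\varphi''(t)<0,\qquad\varphi(t)\le e-\kappa t^2\qquad\text{for }|t|\le\delta .
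\]

For $y\in(\R^3)^k$ let
\[
\Theta_t(y)=\prod_i(\psi^i+th^i)(\cdot-y^i).
\]
As $\sep y\to\infty$, the difference of $\Theta_t(y)-1$ and $\sum_i(\psi^i+th^i-1)(\cdot-y^i)$ tends to $0$ in $H^1$. So the coordinates of $\Theta_t(y)$ differ by $o(1)$ from the sum of the coordinates of its factors. By Lemma \ref{chart} (iii), $\bG(\Theta_t(y))\to\bG(t)$ uniformly for $|t|\le\delta$.

Let $h_n=\sum_ih^i(\cdot-y_n^i)$, and let $(\phi_n)$ be any sequence with $d_H(\phi_n,\psi_n)\to0$. Then
\begin{equation}\label{conv}
d_H\big(\phi_n+th_n,\Theta_t(y_n)\big)\to0,\qquad J(\phi_n+th_n)\to\varphi(t)\quad\text{in }C^2([-\delta,\delta]).
\end{equation}
The convergence is in $C^2$ because $\bG(\phi_n+th_n)$ is a polynomial in $t$ of degree at most four. Taking $\phi_n=\psi_n$ and a small fixed $t\neq0$, we see that $(\psi_n)$ is not of minimizing type.

\Step{Step 2}{For large $R$, the sets $\{\Theta_\delta(y)\mid\sep y\ge R\}$ and $\{\Theta_{-\delta}(y)\mid\sep y\ge R\}$ lie in different components of $\{J<e\}$.}
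Both sets lie in $\{J<e\}$ if $R$ is large. They are connected, because $\{\sep y\ge R\}\subset(\R^3)^k$ is path-connected.

Choose $\phi_n\in Y_+$ in \eqref{conv}. The function $t\mapsto J(\phi_n+th_n)$ is concave, so it is at most $J(\phi_n)<e$ on $[0,\delta]$ or on $[-\delta,0]$. Hence one of the two points $\phi_n\pm\delta h_n$ lies in $Y_+$. Since $\varphi(\pm\delta)<e$, the corresponding point $\Theta_{\pm\delta}(y_n)$ also lies in $Y_+$ for large $n$. Thus one of the two sets is contained in $Y_+$. In the same way one of them is contained in $Y_-$.

\Step{Step 3}{Conclusion.}
For $y\in\R^3$ let
\[
\Gamma(t,y)=\bG\big((\psi^1+th^1)\,(\psi^2+th^2)(\cdot-y)\big)-\bG(\psi^1+th^1)-\bG(\psi^2+th^2).
\]
By \eqref{prod} and \ref{K2},
\[
|\Gamma(t,y)|\le C\int(1+|x|)^{-3}(1+|x-y|)^{-3}\,dx\le C|y|^{-2}\qquad\text{for }|t|\le\delta .
\]
As $\Gamma$ is a polynomial in $t$ of bounded degree, $\p_t\Gamma$ obeys the same bound. Let $\cI$ be the interaction of $\psi^1$ and $\psi^2$. Then $\nabla\Phi(\bG(0))\cdot\Gamma(0,y)=\cI(y)$, and Taylor's formula gives
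\[
\Phi(\bG(t)+\Gamma(t,y))\le e-\kappa t^2+\cI(y)+C|t||y|^{-2}+C|y|^{-4}\le e+\cI(y)+C|y|^{-4}.
\]
By Lemma \ref{attract} we can fix $y$ with $|y|\ge R$ for which the right side is less than $e$.

Take $\bar y^1=0$ and $\bar y^2=y$. If the remaining points $\bar y^i$ move away from these and from each other, then $\bG(\Theta_t(\bar y))\to\bG(t)+\Gamma(t,y)$ uniformly in $t$. So there is $\bar y$ with $\sep\bar y\ge R$ and $J(\Theta_t(\bar y))<e$ for all $|t|\le\delta$. This contradicts Step 2.
\end{proof}

\section{Proofs of the existence results}\label{S6}

\subsection{The value $\ub$: proof of Theorem \ref{T1}}

Let $p>0$ have a barrier $c_1$; by Lemma \ref{barrier} this includes every $p>p_*$. Let $(\psi_n)\subset U_-\cap\cN$ satisfy $J(\psi_n)\to\ub$. Since $\ub<b(c_1)$, balls of a fixed radius about $\psi_n$ lie in $U_-$ for large $n$. So the sequence is of minimizing type. Its limit speed is at most $c_1$, so Case C holds.

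By Proposition \ref{one}, a subsequence converges up to translations to a wave $\underline\psi_p\in U_-$ with momentum $p$ and energy $\ub$. Its speed $c$ is less than $c_1$, and \eqref{wall} gives $\ub\ge b(c)\ge\ub$. Hence it is a ground state. It is a local minimizer because $E\ge J$ on $\{P=p\}$.

Thus $\mathcal G=\{\phi\in U_-\cap\cN\mid E(\phi)=\ub\}$ consists of ground states and is compact modulo translations. We prove its stability as in \cite{CL}. Let $\Psi_n$ solve \eqref{GP} with $d(\Psi_n(0),\mathcal G)\to0$, and let $t_n\in\R$. By \ref{K5}, $\widetilde E(\Psi_n(t))\to\ub$ uniformly in $t$. By continuity $\Psi_n(t)$ stays in $U_-$, so $J(\Psi_n(t_n))\to\ub$. Since
\[
\widetilde E-J=\big(\sqrt{\tau K_1}-\sqrt{K_\perp+\tau W}\big)^2,\qquad\tau=p/P,
\]
the dilation parameters of $\pi$ at $\Psi_n(t_n)$ tend to $1$. A subsequence of $\pi\Psi_n(t_n)$ converges to a point of $\mathcal G$ up to translations, and therefore so does $\Psi_n(t_n)$.

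It remains to locate $p_*$. A wave with small momentum has small energy, so \eqref{smallest} applies and gives $P\ge K/\eps^2\ge1/C$. Hence $p_*>0$.

By \ref{K4} there is $c_1<\sqrt2$ such that $b_p>\sqrt2p$ on $[c_1,\sqrt2)$ for all $p\le p_0+1$. For $p\in(p_0,p_0+1]$, inequality \eqref{wall} gives $\inf_cb_p\le E_{\min}(p)<\sqrt2p$. Letting $p\to p_0$, we get $\inf_{c<c_1}b_{p_0}\le\sqrt2p_0$. So $c_1$ is a barrier for $p_0$, and hence for some $p<p_0$. By the first part of the proof, this $p$ is the momentum of a ground state. Therefore $p_*<p_0$. \qed

\subsection{The value $\ob$: proof of Theorem \ref{T2} (ii)}

We use the barrier chosen for $\underline\psi_p$, and take a sequence from Lemma \ref{types} (ii). Case A is excluded by $\ob>\sqrt2p$, and Case B by the hypothesis. Proposition \ref{one} gives a subsonic wave with momentum $p$ and energy $\ob>\max\{\sqrt2p,\ub\}$. \qed

\subsection{Large momentum}

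\begin{Proposition}\label{large}
For every large $p$ there is a subsonic wave of momentum $p$ without zeros which satisfies the estimates of Theorem \ref{T2} (i), satisfies \eqref{U}, and is a pass.
\end{Proposition}

\begin{proof}
The constants $C$ and $\kappa$ in this proof do not depend on $p$.

\Step{Step 1}{For a suitable barrier, $\kappa/p\le\ob-\sqrt2p\le C/p$.}
By \ref{K4} we have $b(c)-\sqrt2p\ge\kappa_0\eps-p\eps^2$ for some $\kappa_0>0$, if $\eps=\sqrt{2-c^2}$ is small. Define $c_1$ by $\eps=\kappa_0/(2p)$. Then
\begin{equation}\label{c1}
b\ge\sqrt2p\ \text{ on }[c_1,\infty),\qquad b(c_1)\ge\sqrt2p+\kappa/p,\qquad a(c_1)\le C/p .
\end{equation}
Fix $\vartheta\in C_c^\infty(\R^3,\R)$ with $\int(\p_1\vartheta)^2=\sqrt2$ and $\int(\p_1\vartheta)^3>0$. For $t\in(0,T]$ and $\mu=t/p$, put
\[
\theta(x)=\sqrt p\,\mu^{3/2}\vartheta(\mu x_1,\mu^2x_\perp),\qquad\eta=\sqrt2\,\p_1\theta,\qquad\phi^t=\sqrt{1-\eta}\,e^{i\theta}.
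\]
If $p$ is large in terms of $T$, then $\mu\le1$ and $|\eta|\le\half$. We have $P(\phi^t)=p$, $K_\perp(\phi^t)\le Ct^2/p$, and
\[
E(\phi^t)-\sqrt2p=\int\frac{|\nabla\eta|^2}{8(1-\eta)}+\frac{1-\eta}2|\nabla_\perp\theta|^2-\frac{(\p_1\theta)^3}{\sqrt2}\le\frac{Ct^2-\kappa t^{5/2}}p ,
\]
with constants independent of $T$. Fix $T$ so that $E(\phi^T)<\sqrt2p$. By \eqref{wall} and \eqref{c1}, $c_1$ is a barrier, $\{J<\sqrt2p\}\subset U_-$, and so $\phi^T\in U_-$. As $t\to0$ we have $E(\phi^t)\to\sqrt2p$ and $c[\phi^t]\to\sqrt2$. By \eqref{side}, $\phi^t\in U_+$ for small $t$. This path gives the upper bound for $\ob$, and \eqref{c1} gives the lower bound.

\medskip
The level alone does not control the action, so we have to locate the set $Y_+$ of Lemma \ref{types} (ii). The quantity $D=4K_1K_\perp/P$ is invariant under dilations. For every $q>0$,
\begin{equation}\label{D}
\Big(\frac{J_q}q\Big)^2=\frac{4K_1W}{P^2}+\frac Dq,\qquad D=\frac{2EK_\perp}q\ \text{ on }\cN_q .
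\end{equation}

\Step{Step 2}{$D<\beta:=p^{-3/4}$ on $Y_+$.}
On $U_+\cap\cN$ we have $K_\perp\le b(c_1)-c_1p=a(c_1)$. Hence $D\le C/p<\beta$ on $U_+$. If the claim fails, some component $V$ of $Y_+$ contains a point $\phi_0$ with $D(\phi_0)=\beta$. Since $V$ does not meet $U_-$, Step 1 gives
\[
2\le(J/p)^2\le2+C_1p^{-2}\quad\text{on }V,
\]
with $C_1$ independent of $p$. We minimize over $V$ the dilation invariant functional
\[
F=(J/p)^2+\Lambda(D-\beta)^2,\qquad\Lambda=4C_1(p\beta)^{-2}.
\]
Take a minimizing sequence $(\phi_n)\subset V\cap\cN$ with $F(\phi_n)\le F(\phi_0)$. Then $J(\phi_n)\le J(\phi_0)<\ob$, so balls of a fixed radius about $\phi_n$ lie in $V$. Therefore $F'(\phi_n)\to0$. Also $|D(\phi_n)-\beta|\le\beta/2$, and we may assume $D(\phi_n)\to\beta'$. Define $q$ by
\[
\frac1q=\frac1p+2\Lambda(\beta'-\beta),\qquad\text{so that}\quad\Big|\frac1q-\frac1p\Big|\le\frac{4C_1}{p^2\beta}.
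\]
Then $q/p$ is close to $1$ for large $p$. By \eqref{D}, $J_q'(\phi_n)\to0$ and $(J_q(\phi_n)/q)^2=2+O(p^{-2})$.

The dilations taking $\phi_n$ to $\pi_q\phi_n$ have parameters close to $1$. By Lemma \ref{chart} (i) they are uniformly bi-Lipschitz on bounded subsets of $H$, and they preserve $J_q$. So, along a subsequence, $(\pi_q\phi_n)$ is a $(PSP)_{e'}$ sequence for the momentum $q$, with
\[
|e'-\sqrt2q|\le C/p,\qquad\kappa\beta\le\lim K_\perp(\pi_q\phi_n)\le C\beta .
\]
Case A does not hold for it. The waves in Cases B and C satisfy $K_\perp^2E\le C\beta^2p\le\delta_0$. So Proposition \ref{small} excludes Case B. In Case C we sum \eqref{smallest} over the waves and get $e'-\sqrt2q\ge\kappa\beta$. This is false for large $p$.

\Step{Step 3}{Conclusion.}
Take a sequence from Lemma \ref{types} (ii), with $r_0$ so small that $D(\psi_n)\le2\beta$. Then $K_\perp(\psi_n)\le\beta$ for large $n$, by \eqref{D}. Case A is excluded by $\ob>\sqrt2p$, and Case B by Proposition \ref{small}. By Proposition \ref{one}, the sequence converges up to translations to a wave $\overline\psi_p$ with momentum $p$, energy $\ob$ and $K_\perp\le\beta$.

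Proposition \ref{small} applies to $\overline\psi_p$. The required estimates follow from Step 1 and \eqref{smallest}. By \eqref{U} and \eqref{upper}, $\overline\psi_p$ is not a local minimizer of $J$. So the sequence is of pass type, and $\overline\psi_p$ is a pass.
\end{proof}

\section{Instability results}\label{S7}

\subsection{A criterion without nondegeneracy}

\begin{Proposition}\label{inst}
Let $\psi$ be a subsonic wave that satisfies \eqref{U}. If $\psi$ is a ground state or a pass, then it is orbitally unstable.
\end{Proposition}

\begin{proof}
Let $c$, $p$ and $e$ be the speed, momentum and energy of $\psi$. A dense subspace intersects a closed subspace of finite codimension in a dense subset of it. So we may take $h\in C_c^\infty$ in \eqref{U}. By \eqref{upper},
\begin{equation}\label{down}
J(\psi+sh)\le\widetilde E(\psi+sh)=e+\half Q_\psi(h)s^2+O(s^3),
\end{equation}
with equality at $s=0$. Let $\delta>0$ be small, and let $(\phi,k)$ be close to $(\psi,h)$ in $X\times H^1$. Then $J(\phi+sk)$ and $\widetilde E(\phi+sk)$ are concave in $s\in[-\delta,\delta]$, and less than $e$ at $s=\pm\delta$.

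\Step{Step 1}{$\max_{|s|\le\delta}\widetilde E(\phi+sk)\ge e$.}
Suppose that $\psi$ is a ground state. It minimizes $S_c$ on $\{R_c=0\}\setminus\{1\}$, and $R_c'(\psi)=-K_\perp'(\psi)\neq0$. So $Q_\psi\ge0$ on $\ker R_c'(\psi)$, and hence $R_c'(\psi)h\ne0$. Therefore $R_c(\phi+sk)=0$ for some $s\in[-\delta,\delta]$. At that point $\widetilde E=K_\perp+cp\ge a(c)+cp=e$.

Suppose that $\psi$ is a pass. By concavity, a point $\phi\in Y_+$ near $\psi$ is joined in $\{J<e\}$ to one of the points $\phi\pm\delta h$. So one of the points $\psi\pm\delta h$ lies in $Y_+$. Likewise one of them lies in $Y_-$. The segment $\phi+sk$ therefore has one end in each set, and it contains a point where $\widetilde E\ge J\ge e$.

In both cases, concavity gives
\begin{equation}\label{key}
e\le E(\phi)+\delta\,|E'(\phi)k|\qquad\text{if in addition }P(\phi)=p\text{ and }P'(\phi)k=0 .
\end{equation}

\Step{Step 2}{A Lyapunov functional.}
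We write $(\cdot,\cdot)$ for $\int\langle\cdot,\cdot\rangle$. The functions $\p_l\psi$ are linearly independent. So there are $\chi_1,\chi_2,\chi_3\in C_c^\infty$ with $(i\chi_m,\p_l\psi)=\delta_{ml}$.

Let $\Psi$ solve \eqref{GP}, with initial value the transversal dilate of $\psi+sh$ that has momentum $p$. By \eqref{down} and \ref{K5}, $P(\Psi(t))=p$ and $E(\Psi(t))=e_s<e$ for small $s\ne0$. Also $\Psi(0)\to\psi$ as $s\to0$.

Suppose that $\psi$ is not orbitally unstable. For small $s$, $\Psi(t)$ then stays as close as we wish to the translates of $\psi$. The implicit function theorem gives a $C^1$ function $y(t)$ such that $\phi(t)=\Psi(t,\cdot+y(t))$ is close to $\psi$ and
\[
(i\chi_m,\phi(t)-\psi)=0\qquad(m=1,2,3).
\]
By \eqref{U} we have $(ih,\p_l\psi)=0$. Hence there are small continuous functions $\beta_m(t)$ such that $k(t)=h-\sum_m\beta_m(t)\chi_m$ satisfies $(ik,\p_l\phi)=0$ for $l=1,2,3$. In particular $P'(\phi)k=0$.

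In the sense of distributions, $\p_t\phi=-iE'(\phi)+\dot y\cdot\nabla\phi$, where $E'(\phi)=-\Delta\phi-(1-|\phi|^2)\phi$. Thus
\[
\frac d{dt}(ih,\phi)=(ik,\p_t\phi)=-E'(\phi)k .
\]
By \eqref{key}, this continuous function has absolute value at least $(e-e_s)/\delta>0$ for all $t$. So $(ih,\phi(t))$ is unbounded, although $\phi(t)$ stays close to $\psi$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorem \ref{T2} (i) and Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2} (i)]
Combine Propositions \ref{large} and \ref{inst}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (i)]
By \ref{K4}, ground states of speed close to $\sqrt2$ satisfy $K_\perp^2E\le C\sqrt{2-c^2}\le\delta_0$. So Propositions \ref{small} and \ref{inst} apply.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (ii)]
Let $\mathcal Z=\{(c,w)\in(0,\sqrt2)\times H\mid S_c'(w)=0\}$. By Lemma \ref{chart} (iv), the quadratic form $S_c''(w)-S_c''(0)$ tends to $0$ along weakly null sequences, so it is compact. Since \eqref{quad} is coercive, $S_c''(w)$ is a Fredholm operator. The map $(c,w)\mapsto S_c'(w)$ is a polynomial. By the analytic Lyapunov--Schmidt reduction, $\mathcal Z$ is locally a real analytic subset of a finite dimensional analytic submanifold of $\R\times H$.

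A real analytic set is a locally finite union of connected analytic manifolds \cite{BM}. As $H$ is separable, $\mathcal Z$ is a countable union of such manifolds $\mathcal Z_i$. The critical set of the function $c$ on $\mathcal Z_i$ is again analytic. So it is a countable union of connected manifolds, on each of which $c$ is constant. Let $\Sigma$ be the set of all critical values of $c$ on all the $\mathcal Z_i$. It is countable.

If $c\notin\Sigma$, every wave $\psi$ of speed $c$ is a regular point of the speed on some $\mathcal Z_i$. Hence it lies on an analytic curve $s\mapsto\psi_s$ of waves of speed $s$. Let $\dot\psi\in H$ be the tangent vector at $s=c$. Differentiating $S_s'(\psi_s)=0$ and $P_2(\psi_s)=P_3(\psi_s)=0$, we get
\[
S_c''(\psi)\dot\psi=P'(\psi),\qquad P_2'(\psi)\dot\psi=P_3'(\psi)\dot\psi=0 .
\]
Assume $\sigma:=P'(\psi)\dot\psi>0$. Let $h_0$ be the negative direction of Lemma \ref{ident}, and put $h=h_0-\sigma^{-1}(P'(\psi)h_0)\,\dot\psi$. Then $P_l'(\psi)h=0$ for $l=1,2,3$, and
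\[
Q_\psi(h)=Q_\psi(h_0)-\sigma^{-1}(P'(\psi)h_0)^2<0 .
\]
So \eqref{U} holds. If $\psi$ is a ground state, Proposition \ref{inst} applies.
\end{proof}

\appendix
\section{Appendix: proof of Lemma \ref{chart}}\label{SA}

For $v,\tilde v\in\dot H^1$ put $T(v,\tilde v)=L\nabla(v\tilde v)$. The H\"older and Sobolev inequalities give
\[
\|v\tilde v\|_3+\|\nabla(v\tilde v)\|_{3/2}\le C\|\nabla v\|_2\|\nabla\tilde v\|_2 .
\]
So $L(v\tilde v)$ is a bounded bilinear map into $W^{2,3}\subset L^3\cap L^6$, and $T$ is one into $W^{2,3/2}\subset H^1$. Since $1-L=-\Delta L$,
\begin{equation}\label{A1}
u=z-\half L(v^2),\quad\nabla u=\nabla z-\half T(v,v),\quad m=z-\half\dv T(v,v),\quad\eta=-2m-u^2 .
\end{equation}
Thus $w\mapsto u\in L^4$ and $w\mapsto Z\in L^2$ are continuous polynomials. In particular $w\mapsto\psi$ maps $H$ into $X$ and is Lipschitz on bounded sets.

Conversely, let $\psi\in X$. Distinguishing $|\psi-1|\le\half$ from $|\psi-1|>\half$, we find $|u|^3\le C(\eta^2+|\psi-1|^6)$. So $\|u\|_3$ is bounded on bounded subsets of $X$. Since $\|u^2-\tilde u^2\|_2\le\|u+\tilde u\|_3\|u-\tilde u\|_6$, the map $\psi\mapsto m=-\half(\eta+u^2)\in L^2$ is Lipschitz on bounded sets. By \eqref{A1} the same holds for $\psi\mapsto z\in H^1$. This proves (i).

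For (ii) we use Lions' lemma \cite{Li}: if a sequence is bounded in $W^{1,q}(\R^3)$ and all its translates tend weakly to $0$, then it tends to $0$ in $L^s$ for $q<s<q^*$, where $q^*$ is the Sobolev exponent. Let $(z_n,v_n)$ vanish and let $(\tilde v_n)$ be bounded in $\dot H^1$. The lemma with $(q,s)=(2,4)$, $(3,4)$ and $(\frac32,2)$ gives
\[
\|z_n\|_4+\|L(v_n\tilde v_n)\|_4+\|T(v_n,\tilde v_n)\|_{H^1}\to0 .
\]
By \eqref{A1} this proves (ii).

For (iii), note that $v\,\tilde v(\cdot-y)\to0$ in $L^3$ as $|y|\to\infty$, and that its gradient tends to $0$ in $L^{3/2}$. Likewise $u\,\tilde u(\cdot-y)\to0$ in $L^2$ for $u,\tilde u\in L^4$. So all mixed terms in \eqref{A1} tend to $0$. The convergence is uniform on compact sets by the Lipschitz bounds.

For (iv), let $(z_n,v_n)\rightharpoonup0$. If $v\in C_c^\infty$, then $vv_n\to0$ in $L^2\cap L^4$ by Rellich's theorem. So $T(v,v_n)\to0$ in $H^1$ and $L(vv_n)\to0$ in $L^4$. By density this holds for every $v\in\dot H^1$. Similarly $uz_n\to0$ in $L^2$ for $u\in L^4$. This proves the first claim. Finally, $Z''(w)[r_n,r_n]$ is bounded in $L^2$, and it tends to $0$ in the sense of distributions because $z_n,v_n\to0$ in $L^4_{\rm loc}$. \qed

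\end{document}
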